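\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Network synchronization:\\ Identical statistics, opposite spectral properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider how far the synchronizability of a sparse network can vary when its local and global statistics are fixed exactly. For every sufficiently large degree $d$, we construct arbitrarily large pairs of $d$-regular networks on $n$ nodes with the same distance distribution and the same neighborhoods up to a radius of order $\log_d n$. One network has Laplacian eigenratio at least $1-d^{-c}$, for an absolute constant $c>0$. The eigenratio of the other can have any prescribed order between $1/n$ and $1$. The orders $\log_d n$ and $1/n$ are both optimal. The latter fact follows from a general lower bound on the algebraic connectivity in terms of the standard deviation of the distances.
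\end{abstract}

\section{Introduction}

The stability of synchronous motion in a network is governed by the extreme nonzero eigenvalues $\lambda_2$ and $\lambda_{\max}$ of its Laplacian \cite{Pecora98,Jost02}, whereas empirical networks are usually summarized by statistics of degrees, small subgraphs, and distances. Atay, B\i y\i ko\u{g}lu and Jost \cite{ABJ} showed that such summaries can miss the synchronizability. They observed that appending a small subgraph can make $\lambda_2$ small while leaving the gross statistics approximately unchanged, and they gave regular networks of equal degree whose eigenratios $\lambda_2/\lambda_{\max}$ tend to $1/2$ and to $0$. In these examples only the degrees are matched exactly. The freedom left by the degrees is by now well understood \cite{Wu05,IEEE06}: in $d$-regular networks $\lambda_2$ can approach any value in $[0,d-2\sqrt{d-1}]$ \cite{AlonWei}, and its minimum has order $n^{-2}$ for $n$ nodes (see \cite{Abdi26,Zhu26} for recent sharp results). It is also known that local measurements alone do not determine $\lambda_2$ \cite{Goldreich02,Preciado}, since two expanders joined by a bottleneck can look locally like a single one. However, a bottleneck normally lengthens the paths between its two sides, so one may expect distance statistics to reveal it. The closest result that we know of on this point is due to Duan, Chen and Huang \cite{Duan07}, who found pairs with equal degrees, average distance and betweenness, and with eigenratios $1/2$ and $4/(n+4)$. Their networks have degree $n/2$ and diameter two, so that the distances carry no information beyond the number of links, and the clustering coefficient tells them apart.

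In this paper we match the local statistics and the entire distance distribution simultaneously, exactly, and at bounded degree. The two networks agree in every statistic listed in the abstract of \cite{ABJ}, in all motif counts up to logarithmic size, and in the number of pairs of nodes at each distance. Nevertheless, one eigenratio is as close to $1$ as desired and the other is $O(1/n)$. We also prove an inequality which shows that, at fixed degree, no separation of larger order is possible.

\section{Spectral properties and distances}
\label{sec:dist}

All networks are finite, simple and undirected graphs. For a connected network $G$ with $n\ge2$ vertices, let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n=\lambda_{\max}$ be the eigenvalues of the Laplacian $L$, and let $R(G)=\lambda_2/\lambda_{\max}$ be the eigenratio. We use the standard bounds $d_{\mathrm{avg}}\le\lambda_{\max}\le2d_{\max}$ in terms of the average and largest degree, and the fact that $\lambda_2$ is the largest number satisfying
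\begin{equation}
\lambda_2\,\min_{a\in\mathbb R}\sum_x(\varphi(x)-a)^2\le\cE(\varphi):=\sum_{\text{links }xy}(\varphi(x)-\varphi(y))^2
\label{poincare}
\end{equation}
for all real functions $\varphi$ on the vertices.

Let $F_k(G)$ be the number of unordered pairs of distinct vertices at distance at most $k$. Two connected networks have the same \emph{distance distribution} if all their numbers $F_k$ agree. They then have the same size, average degree, average distance and diameter. They also share the standard deviation $s$ of the distance between two independent, uniformly chosen vertices,
\[
s^2=\frac1{n^2}\sum_{x,y}(\dist(x,y)-\bar\delta)^2,\qquad \bar\delta=\frac1{n^2}\sum_{x,y}\dist(x,y).
\]
This quantity constrains $\lambda_2$ from both sides.

\begin{theorem}\label{thm:bound}
Every connected network with $n\ge2$ vertices satisfies
\begin{equation}
\frac{2}{ns}\le\lambda_2\le\frac{d_{\mathrm{avg}}}{s^2}.
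\label{sbound}
\end{equation}
\end{theorem}

The upper bound is a standard consequence of (\ref{poincare}). The Cartesian square of $G$ has the same $\lambda_2$ and has $n^2d_{\mathrm{avg}}$ links, along each of which the function $\dist(x,y)$ changes by at most $1$.

For the lower bound we route a flow along shortest paths, as in the path method \cite{Sinclair92,Rad}, and estimate the overlap of two paths by distances. Suppose that directed shortest paths from $x$ to $y$ and from $x'$ to $y'$ share $\tau\ge1$ directed links. Two shared links $(a,b)$ and $(a',b')$ occur in the same order on both paths, because $\dist(a,b')-\dist(a',b)$ equals $2$ for one order and $-2$ for the other. Let $u$ be the start of the first shared link and $v$ the end of the last, so that $\dist(u,v)\ge\tau$. Joining $x$ to $x'$ through $u$, and $y$ to $y'$ through $v$, gives
\[
\dist(x,x')+\dist(y,y')\le\dist(x,y)+\dist(x',y')-2\tau .
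\]
Hence the matrix $X$ with entries $X_{xy}=|\dist(x,y)-\bar\delta|$ satisfies
\begin{equation}
2\tau\le X_{xy}+X_{x'y'}+X_{xx'}+X_{yy'},
\label{overlap}
\end{equation}
and this also holds when $\tau=0$.

Now let $\varphi=\varphi_+-\varphi_-$ be a unit eigenvector for $\lambda_2$, split into its positive and negative parts. The two parts have the same sum $Z$. For each $x,y$, send the amount $\varphi_+(x)\varphi_-(y)/Z$ along one shortest path from $x$ to $y$, and let $I(a,b)\ge0$ be the total amount on the directed link $(a,b)$. Telescoping along the paths gives
\[
\sum_{(a,b)}I(a,b)(\varphi(a)-\varphi(b))=\frac1Z\sum_{x,y}\varphi_+(x)\varphi_-(y)(\varphi(x)-\varphi(y))=1 .
\]
Dropping the negative terms on the left and using the Cauchy--Schwarz inequality, we get $1\le\lambda_2\sum I(a,b)^2$. Expanding the squares and applying (\ref{overlap}),
\[
\sum_{(a,b)}I(a,b)^2\le\tfrac12\left(2\varphi_+^{T}X\varphi_-+\varphi_+^{T}X\varphi_++\varphi_-^{T}X\varphi_-\right)=\tfrac12|\varphi|^{T}X|\varphi|\le\frac{ns}{2},
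\]
since $ns$ is the Frobenius norm of $X$. This proves Theorem~\ref{thm:bound}.

The constant $2$ is attained by a single link. Since $s$ is at most half the diameter $D$, the lower bound contains the McKay--Mohar inequality $\lambda_2\ge4/(nD)$ \cite{Mohar91}. At bounded degree, $D$ is at least of order $\log n$, while $s$ can stay bounded. In particular, combining the two sides of (\ref{sbound}) shows that
\begin{equation}
\lambda_2(G')\ge\frac2n\sqrt{R(G)}
\label{transfer}
\end{equation}
whenever $G$ and $G'$ have the same distance distribution.

\section{Statistical properties and synchronization}
\label{sec:sync}

To describe local statistics, we define the \emph{$r$-ball} of a vertex $x$ as the subgraph induced by the vertices within distance $r$ of $x$, rooted at $x$. Two networks are \emph{$r$-equivalent} if there is a bijection between their vertices under which corresponding $r$-balls are isomorphic. For $r\ge2$, such networks have the same degree distribution, degree correlations and clustering coefficients. They also contain the same number of copies, induced or not, of every connected graph with at most $r+1$ vertices. The main result is as follows.

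\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $d_0$ with the following property. For every integer $d\ge d_0$ there are a constant $C_d$ and infinitely many $n$ such that, for every $\gamma\in[1/n,1]$, there exist connected $d$-regular networks $G$ and $G'$ on $n$ vertices for which

(a) $G$ and $G'$ have the same distance distribution;

(b) $G$ and $G'$ are $r$-equivalent for $r=\lfloor c\log_d n\rfloor$;

(c) $R(G)\ge1-d^{-c}$, whereas $\gamma/C_d\le R(G')\le C_d\,\gamma$.
\end{theorem}

Each of the three scales is optimal apart from constants. Firstly, (\ref{transfer}) gives $R(G')\ge\sqrt{R(G)}/(dn)$, so $\gamma$ cannot be of smaller order than $1/n$. Secondly, the entries of $(I-L/\lambda_{\max})^k$ differ from $1/n$ by at most $(1-R(G))^k$, so the diameter of $G$ is at most $1+c^{-1}\log_dn$. Equivalence at that radius would force $G'$ to be isomorphic to $G$. Thirdly, the Alon--Boppana bound \cite{HLW} gives $R(G)\le1-2\sqrt{d-1}/d+o(1)$ as $n\to\infty$, so $1-R(G)$ cannot decay faster than a power of $d$.

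For the dynamical meaning of the theorem, consider the coupled map lattice
\[
x_i(t+1)=f(x_i(t))+\varepsilon\sum_{j\sim i}\left[f(x_j(t))-f(x_i(t))\right].
\]
A synchronous orbit with Lyapunov exponent $\mu>0$ has the transverse exponents $\mu+\log|1-\varepsilon\lambda_i|$, $i\ge2$ \cite{Jost02,ABJ}. Since
\[
\min_\varepsilon\max_{i\ge2}|1-\varepsilon\lambda_i|=\frac{1-R}{1+R},
\]
some coupling strength makes them all negative if $R>\tanh(\mu/2)$, and every coupling strength leaves one of them positive if $R<\tanh(\mu/2)$. Given any $0<\mu_1<\mu_2$, take $d$ large, then $n$ large, and $\gamma=1/n$. On $G$, a single value of $\varepsilon$ makes all transverse exponents negative for every orbit with $\mu\in[\mu_1,\mu_2]$. On $G'$, no value of $\varepsilon$ does so for any such orbit.

The proof occupies the next three sections. In Section~\ref{sec:build} we build networks in which link switches move $\lambda_2$ from order $1/n$ to order $1$, while affecting only a small fraction of the distances at each scale. In Section~\ref{sec:match} we cancel this effect exactly at all distances divisible by four. In Section~\ref{sec:regular} we pass to regular networks in which only those distances matter.

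\section{Structural control of synchronizability}
\label{sec:build}

From now on $h$ is a sufficiently large integer, and the constants implied by $O$, $\Omega$ and $\Theta$ are absolute. We put
\[
\rho=\lfloor h/100\rfloor,\qquad J=\{3\rho,\dots,h-1\},\qquad\Delta=4096 .
\]
Let $q_j=64$ if $j\in\{1,2,4,8,\dots\}$ and $q_j=256$ otherwise. Define $t_0=1$, $t_j=q_1\cdots q_j$, $N=t_h$, and $g(k)=4^k/(k+1)^2$. Counting the powers of two up to $j$ gives
\begin{equation}
\frac{256^j}{4(j+1)^2}\le t_j\le\frac{256^j}{(j+1)^2},\qquad\text{so that}\qquad t_j=\Theta(g(4j)).
\label{tj}
\end{equation}
The function $g$ is nondecreasing and satisfies
\begin{equation}
g(k+i)\le4^ig(k),\qquad\sum_{i\le k}g(i)=O(g(k)),\qquad\sum_{i=0}^kg(i)g(k-i)\le16g(k).
\label{conv}
\end{equation}
The last inequality follows by splitting the sum at $k/2$ and using $\sum_{i\ge1}i^{-2}<2$. It is the familiar convolution property of subexponential sequences \cite{CNW}, and is the reason for the slightly uneven choice of the $q_j$.

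\paragraph{The tree and its bridges.}
Take a rooted tree with its leaves at height $0$ and its root at height $h$, in which every vertex of height $j\ge1$ has $q_j$ children. Such a vertex has $t_j$ leaves below it. Fix a descending path $z_h,z_{h-1},\dots,z_0$ from the root, and a child $w\ne z_{h-1}$ of the root. We select disjoint pairs of siblings, called \emph{couples}, of two kinds.
\begin{itemize}
\item For each $j\in J$, choose four disjoint ordered pairs of children of $z_{j+1}$, avoiding $z_j$ and $w$. These are the \emph{fine} couples of height $j$.
\item For each $j\in J$ with $j\le h-2$, divide all descendants of $w$ of height $j$ into pairs of siblings. These are the \emph{coarse} couples of height $j$.
\end{itemize}
No proper ancestor or descendant of a member of a fine couple belongs to a couple.

Join the two members of each couple by a link, called a \emph{bridge}, and then subdivide every link once. Each couple now lies on a hexagon together with its parent, and there are no other cycles. Finally, join the three subdivision vertices of each hexagon to one another by \emph{chords}. Call the resulting graph $K$. The chords bring opposite vertices of a hexagon to distance two, and lie on no shortest path of $K$ between original tree vertices. If two leaves have their lowest common ancestor at height $j+1$, then their shortest path in $K$ is unique. It has length $4j+2$ and crosses a bridge if their ancestors of height $j$ form a couple, and it has length $4j+4$ otherwise.

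\paragraph{Stems and cables.}
Identify the roots of $K$ and of a copy $K^*$. Let $\ell\ge3$ be an odd absolute constant, to be chosen below. To each of the $2N$ leaves attach a pendant path of length $\ell$, called a \emph{stem}, whose far end is a \emph{tip}. Let $Y$ be a cubic graph on $2N$ vertices with $\lambda_2(Y)=\Omega(1)$; such graphs exist for all large even orders \cite{Bollobas88,HLW}. Attach to each leaf a second pendant path, of length $\ell-1$, and join the ends of these paths to the vertices of $Y$ by a perfect matching. The resulting paths of length $\ell$ from the leaves to $Y$ are the \emph{cables}. Denote the whole graph by $B$.

The matching can be chosen so that
\begin{equation}
\text{no matching link lies on a cycle of $B$ of length at most $30\rho$.}
\label{girth}
\end{equation}
We use a switching argument in the manner of Erd\H{o}s and Sachs \cite{ErdosSachs}. Choose the matching to maximize the length $k$ of a shortest cycle containing a matching link, and then to minimize the number of such cycles. Suppose that $k\le30\rho$, and let $ab$ be a matching link on one of them, with $b\in Y$. At most $2\Delta^{30\rho+1}<64^h\le N$ vertices lie within distance $30\rho$ of $\{a,b\}$, so some matching link $a'b'$, with $b'\in Y$, avoids all of them. Replace $ab,a'b'$ by $ab',a'b$. A cycle through a new link either contains an old path from $\{a,b\}$ to $\{a',b'\}$, or contains both new links and an old path from $a$ to $b$ of length at least $k-1$. In both cases it is longer than $k$. We have destroyed a shortest cycle and created none, a contradiction.

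\paragraph{Link switching.}
Fix a list of $N/32$ leaves of $B$, no two with the same parent. For $0\le m\le N/32$, define $\Gamma_m$ as follows. Take two copies of $B$, called the first and second \emph{sheet}. For each of the first $m$ leaves in the list, switch the two copies $a_1b_1,a_2b_2$ of the matching link of its cable to $a_1b_2,a_2b_1$. Then identify the two roots. Apart from this identification, $\Gamma_m$ is a two-fold lift of $B$ (see \cite{BiluLinial}).

All the $\Gamma_m$ have the same set of $\Theta(N)$ vertices, and their degrees are at most $1024$. We call the union of the four copies of $K$ the \emph{skeleton}. Every vertex is within distance $2h+\ell$ of the root, so the diameter is at most $4h+2\ell$. We shall need four further properties.
\begin{itemize}
\item[(P1)] The $14\rho$-balls of any vertex in $\Gamma_m$ and in $\Gamma_0$ are isomorphic, by an isomorphism that commutes with the projection to $B$.
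\item[(P2)] $\lambda_2(\Gamma_m)=\Omega(m/N)$ for $m\ge1$.
\item[(P3)] For every leaf $x$ and every $j$, at most $t_j/4$ leaves are joined to $x$ by a shortest path that contains a cable and has length at most $4j+2$.
\item[(P4)] For every vertex $z$ in a copy of $Y$ and every $k$, there are $O(g(k))$ pairs $x,y$ with $\dist(x,z)+\dist(z,y)\le k$.
\end{itemize}

To prove (P1), note first that a $14\rho$-ball containing the root lies in the skeleton, which does not depend on $m$. For any other vertex, consider the $14\rho$-ball of its projection in $B$. The cycle space of this ball is generated by the fundamental cycles of a breadth-first tree, which have length at most $28\rho+1$. By (\ref{girth}), no cycle in the ball contains a matching link. The preimage of the ball therefore consists of two disjoint copies of it, for every $m$. This gives (P1).

For (P2), let $\varphi$ be a function on $\Gamma_m$, write $\cE=\cE(\varphi)$, and let $a_1,a_2$ be its means on the two copies $Y_1,Y_2$ of $Y$. By (\ref{poincare}), $\sum_{Y_i}(\varphi-a_i)^2=O(\cE)$. From $Y_2$ one can follow a switched cable to a leaf of the first sheet, pass through the parent to a sibling, and follow the sibling's unswitched cable to $Y_1$. This gives $m$ vertex-disjoint paths of length $2\ell+4$. Comparing $a_1$ and $a_2$ with the values at their ends and summing, we obtain $m(a_1-a_2)^2=O(\cE)$. Thus $\psi=\varphi-a_1$ satisfies $\sum_{Y_1\cup Y_2}\psi^2=O(N\cE/m)$. Each cable, continued by the stem at its leaf, is a path of length $2\ell$ starting in $Y_1\cup Y_2$, and these paths are disjoint. So the same bound holds for the sum of $\psi^2$ over all cables, leaves and stems. A tree vertex $v$ of positive height has at least $64$ children $u$, whence
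\[
\psi(v)^2\le\frac1{32}\sum_u\psi(u)^2+\frac1{32}\sum_u(\psi(v)-\psi(u))^2 .
\]
Summing over $v$, and absorbing the terms $\psi(u)^2$ of non-leaves into the left-hand side, extends the bound to all tree vertices. It then extends to the adjacent subdivision vertices. Hence $\sum\psi^2=O(N\cE/m)$, which is (P2).

For (P3) and (P4), call the disjoint union of the skeleton, $Y_1$ and $Y_2$ the \emph{core}, and call the ends of the cables \emph{terminals}. We claim that there is an absolute constant $A$, independent of $\ell$, such that at most $Ag(k)$ vertices lie within distance $k$ of any terminal in the core. In $Y$ this is clear, as there are at most $3\cdot2^k$ such vertices. In the skeleton, at most $4t_{\lfloor k/4\rfloor+1}=O(g(k))$ leaves lie within distance $k$ of a given leaf $x$. If a tree vertex of height $i$ is within distance $k$ of $x$, then the leaves below it, of which there are at least $64^i$, are within distance $k+2i$. So there are $O(g(k+2i)/64^i)=O(4^{-i}g(k))$ such tree vertices. Summing over $i$, and recalling that each subdivision vertex is adjacent to a tree vertex, proves the claim.

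A shortest path in $\Gamma_m$ from a terminal to a core vertex consists of some number $i$ of whole cables and $i+1$ paths in the core. Each of the latter starts at a terminal, and its endpoint determines the next cable. By (\ref{conv}), the number of core vertices reached from a given terminal by such paths of length $k$ is at most
\[
\sum_{k_0+\dots+k_i=k-i\ell}\ \prod_{a=0}^iAg(k_a)\le A(16A)^ig(k-i\ell)\le A\theta^ig(k),
\qquad\theta=\frac{16A(\ell+1)^2}{4^{\ell}} .
\]
Here $k\ge i\ell$, and we have used $g(k-\ell)\le(\ell+1)^24^{-\ell}g(k)$. If $\theta\le1/2$, the sum over $i\ge1$ and $k\le4j+2$ is $O(\theta t_j)$ by (\ref{tj}) and (\ref{conv}), with a constant independent of $\ell$. We now fix $\ell$ so large that $\theta\le1/2$ and this sum is at most $t_j/4$. This gives (P3).

Including $i=0$, we see that $O(g(k))$ core vertices lie within distance $k$ of any terminal in $\Gamma_m$. Every other vertex within that distance lies on a stem or cable attached to one of them, so the whole $k$-ball has $O(g(k))$ vertices. The number of pairs in (P4) is then $O\big(\sum_{i+i'\le k}g(i)g(i')\big)=O(g(k))$.

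\section{Exact matching of statistical properties}
\label{sec:match}

We next equip $\Gamma_m$ with binary variables which change individual counts $F_k$ by known amounts and leave the order of $\lambda_2$ unchanged.

\paragraph{Signs and marks.}
Call the chords, the links of the cables and the links of $Y_1,Y_2$ \emph{free}, and all other links \emph{solid}. A pair of distinct vertices of $\Gamma_m$ is \emph{rigid} if none of its shortest paths contains a free link. A shortest path without free links uses at most two links of any hexagon, so a rigid pair has a unique shortest path.

Suppose that each solid link is given a \emph{sign} in $\mathbb Z_2$ and that some tips are \emph{marked}, the same ones in both sheets. Replace each unmarked vertex by a clique of two vertices with labels $0,1$, and each marked vertex by a clique of three vertices with labels $0,0,1$. Over a free link, join the two cliques completely. Over a solid link, join two vertices when the sum of their labels modulo $2$ equals the sign. (The use of such twists to hide information from local inspection goes back at least to \cite{CFI}.)

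The resulting graph $H$ has $\Theta(N)$ vertices and degrees below $\Delta$. Whatever the signs and marks,
\begin{equation}
\lambda_2(H)=\Theta(m/N)\qquad(m\ge1).
\label{gapH}
\end{equation}
For the upper bound, use in (\ref{poincare}) the function equal to $1$ over the first sheet, $-1$ over the second, and $0$ over the root. For the lower bound, restrict a function $\varphi$ on $H$ to one vertex of each clique, obtaining a function $\bar\varphi$ on $\Gamma_m$. The chosen vertices of adjacent cliques are joined by a path of length at most two inside these cliques, so $\cE(\bar\varphi)=O(\cE(\varphi))$. Also, $\sum(\varphi-a)^2=O\big(\sum(\bar\varphi-a)^2+\cE(\varphi)\big)$ for every $a$. Now apply (P2).

Distances in $H$ are easy to describe. Let $x\ne y$ be at distance $k$ in $\Gamma_m$. A vertex over $x$ and a vertex over $y$ are at distance $k$ or $k+1$, since one can follow a shortest path and then move within the last clique. If the pair is not rigid, a free link allows the label to be chosen at will, and the distance is always $k$. If it is rigid, the distance is $k$ exactly when the sum of the two labels equals the \emph{sign of the pair}, that is, the sum of the signs along its shortest path. When $x$ or $y$ is unmarked, this happens for half of the pairs over $x,y$, whatever the sign. When both are marked, it happens for five of the nine pairs if the sign is $0$, and for four if it is $1$. Thus, if $H^0$ has the same marks as $H$ and all signs zero,
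\begin{equation}
F_k(H)=F_k(H^0)-\#\{\text{rigid pairs of marked tips at distance $k$ with sign $1$}\}.
\label{count}
\end{equation}

Since $\ell$ is odd, a rigid pair of tips has distance divisible by four exactly when its path crosses a bridge. For a bridge of height $j$ this distance is
\[
k_j=4j+2+2\ell .
\]
Conversely, if $v,v'$ form a couple of height $j$, then by (P3)
\begin{equation}
\text{each tip below $v$ forms a rigid pair with at least $\tfrac34t_j$ tips below $v'$,}
\label{rigid}
\end{equation}
and the same holds with $v$ and $v'$ interchanged.

\paragraph{Choice of marks.}
Fix $m\ge1$; rigidity now refers to $\Gamma_m$. We choose marks in the copy $K$ of the first sheet and repeat them in the second sheet. No tip of a copy of $K^*$ is marked. A \emph{cluster} is the set of $t_\rho$ tips below a tree vertex of height $\rho$. For $j\in J$ we have $t_j\ge64^{3\rho}\ge4t_\rho^2$.

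Mark all tips below $w$. For each $j\in J$, treat the four fine couples $(v,v')$ of height $j$ as follows.
\begin{itemize}
\item For the first two couples, mark a single tip $y$ below $v'$. By (\ref{rigid}), at least $3t_j/(4t_\rho)\ge t_\rho$ clusters below $v$ contain a tip forming a rigid pair with $y$. In $t_\rho$ of these clusters mark just one such tip. Mark all tips of the other clusters below $v$.
\item For the last two couples, mark all tips below $v'$. In $t_\rho$ clusters below $v$ mark just one tip, and mark all tips of the other clusters below $v$.
\end{itemize}
There are no other marks. Their total number does not depend on $m$.

Certain solid links of this copy of $K$ serve as \emph{controls} of level $j$. For each coarse couple of height $j$ we take one of the two links of its subdivided bridge. For each fine couple $(v,v')$ of height $j$ and each descendant of $v$ of height $\rho$, we take the link leading upward from that descendant. A path of a rigid pair of tips that crosses a bridge of height $j$ in this copy of $K$ contains exactly one control, and that control has level $j$. Define the \emph{weight} of a control to be the number of rigid pairs of marked tips whose path crosses a bridge and contains the control. Let $U_j$ be the total weight at level $j$. We claim that
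\begin{equation}
\begin{gathered}
U_j\ge Nt_j/1024,\ \text{ and every integer in $[0,U_j]$}\\
\text{is the total weight of some set of controls of level $j$.}
\end{gathered}
\label{complete}
\end{equation}

For the second assertion it suffices, by induction, to list the weights so that each is at most one more than the sum of its predecessors. We list them in five groups, using (\ref{rigid}) and $t_\rho^2\le t_j/4$.
\begin{enumerate}
\item The singly marked clusters of the first two fine couples give $2t_\rho$ weights equal to $1$.
\item The other clusters of these couples give weights at most $t_\rho$. Groups 1 and 2 have total weight at least $2(\frac34t_j-t_\rho^2)\ge t_j$.
\item The singly marked clusters of the last two fine couples give $2t_\rho$ weights between $\frac34t_j$ and $t_j$. Their total exceeds $t_\rho t_j$.
\item The other clusters of these couples give weights at most $t_\rho t_j$. Groups 3 and 4 have total weight at least $2(t_j-t_\rho^2)\cdot\frac34t_j\ge t_j^2$.
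\item If $j\le h-2$, the coarse couples give $t_{h-1}/(2t_j)$ weights between $\frac34t_j^2$ and $t_j^2$.
\end{enumerate}
This list has the required property. It also shows that $U_j\ge\frac38t_{h-1}t_j$, by group 5 if $j\le h-2$ and by groups 3 and 4 if $j=h-1$. Since $t_{h-1}\ge N/256$, this proves (\ref{complete}).

\paragraph{Matching the distances.}
Let $M=\lfloor\eta N\rfloor$, where $0<\eta\le1/32$ is an absolute constant to be chosen, and suppose $1\le m\le M$. We use the marks just chosen for both $\Gamma_m$ and $\Gamma_M$. For $i\in\{m,M\}$ and sets $S,S'$ of controls, let $H_i(S,S')$ be the graph over $\Gamma_i$ in which the links of sign $1$ are those of $S$, together with the copies of those of $S'$ in the part $K^*$ of the first sheet.

The path of a rigid pair of marked tips uses no link of $K^*$. Hence, by (\ref{count}), the numbers $F_k(H_i(S,S'))$ do not depend on $S'$. If $k$ is a multiple of four other than the $k_j$ with $j\in J$, they do not depend on $S$ either. For $j\in J$,
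\begin{equation}
F_{k_j}(H_m(S,S'))=F_{k_j}(H_m(\emptyset,\emptyset))-\mathrm{wt}_j(S),
\label{linear}
\end{equation}
where $\mathrm{wt}_j(S)$ is the total weight of the controls of level $j$ in $S$.

By (\ref{complete}), we can choose $S$ with $\mathrm{wt}_j(S)=\lfloor U_j/2\rfloor$ for all $j\in J$. Put
\[
D_j=F_{k_j}(H_M(S,\emptyset))-F_{k_j}(H_m(S,\emptyset)).
\]
These two graphs have the same vertices. They differ only in links with an end over one of at most $2M$ vertices of $Y_1\cup Y_2$. If a pair is within distance $k_j$ in one graph but not in the other, then in the former it is joined by a path of length at most $k_j$ passing over one of these vertices. So (P4) gives $|D_j|=O(Mg(k_j))=O(\eta Nt_j)$, with a constant independent of $\eta$, $m$, $j$, the marks and the signs. In view of (\ref{complete}), we can fix $\eta$ so small that $|D_j|\le\lfloor U_j/2\rfloor$ always holds. Using (\ref{complete}) again, choose $S'$ with
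\[
\mathrm{wt}_j(S')=\lfloor U_j/2\rfloor-D_j\qquad(j\in J),
\]
and define
\[
H=H_M(S,S'),\qquad H'=H_m(S',S).
\]
Then
\begin{equation}
F_k(H)=F_k(H')\qquad\text{for every positive multiple $k$ of four.}
\label{modfour}
\end{equation}
Indeed, the multiples of four from $k_{3\rho}$ to $k_{h-1}$ are exactly the $k_j$ with $j\in J$, and for these (\ref{modfour}) follows from (\ref{linear}) and the choice of $S'$. For smaller multiples, the signs can be set to zero without changing either side. As $k<k_{3\rho}\le14\rho$ for large $h$, equality then follows from (P1). The larger multiples are at least $4h+2\ell+2$, which exceeds both diameters, so both sides count all pairs.

\paragraph{Matching the neighborhoods.}
The signs in $K^*$ had no effect on the distance distribution. Their purpose is to ensure that
\begin{equation}
\text{$H$ and $H'$ are $(\rho-1)$-equivalent.}
\label{local}
\end{equation}
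Define the \emph{altitude} of a skeleton vertex as its distance from the set of leaves, and give all other vertices altitude zero. Altitude changes by at most one along a link, and both ends of every link of sign $1$ have altitude at least $2\rho$.

If $z$ has altitude less than $\rho$, its $(\rho-1)$-balls in $\Gamma_M$ and $\Gamma_m$ contain no link of sign $1$. By (P1) they are isomorphic, with marks and types of links preserved. If $z$ has altitude at least $\rho$, its $(\rho-1)$-ball lies in the skeleton and contains no marks. Let $\alpha$ be the automorphism of the skeleton that interchanges $K$ and $K^*$ in the first sheet and fixes the second sheet. It preserves altitude and carries the signs of $H$ to those of $H'$, so it maps the signed ball of $z$ onto that of $\alpha(z)$. We match $z$ with itself in the first case and with $\alpha(z)$ in the second. This is a bijection. The $(\rho-1)$-ball of a vertex over $z$ is determined by its label and by the signed and marked $(\rho-1)$-ball of $z$, so (\ref{local}) follows.

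\section{Regular networks with extreme synchronizability}
\label{sec:regular}

It remains to make the networks regular, to match all distances, and to bring the larger eigenratio close to $1$. One operation does all three. It combines two standard tools, graph powers \cite{HLW} and random Cayley graphs \cite{AlonRoichman}.

Let $d$ be large, and let $V=\mathbb Z_2^a$ with $d<2^a\le2d$. There are distinct nonzero elements $v_1,\dots,v_d$ of $V$ such that
\begin{itemize}
\item[(i)] every element of $V$ equals $v_i+v_j$ for some $i,j\le3\sqrt d$;
\item[(ii)] $|\chi(v_1)+\dots+\chi(v_k)|\le d^{2/3}$ for all $k\le d$ and all nontrivial characters $\chi$ of $V$.
\end{itemize}
To see this, begin the list with the nonzero elements of two complementary subspaces of dimensions $\lfloor a/2\rfloor$ and $\lceil a/2\rceil$. There are at most $3\sqrt d$ of them, and (i) holds because both dimensions are at least two. Continue with the other nonzero elements in random order. A nontrivial character sums to $-1$ over $V\setminus\{0\}$, so each sum in (ii) has expectation at most $6\sqrt d+1$ in absolute value. By Hoeffding's inequality \cite{Hoeffding}, a sum of at most $d$ terms sampled without replacement from a population of values $\pm1$ deviates from its mean by more than $u$ with probability at most $2e^{-u^2/(2d)}$. Taking $u=d^{2/3}/2$ and summing over the at most $2d^2$ choices of $k$ and $\chi$ shows that (ii) holds with positive probability.

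Let $p$ be the largest multiple of four with $Q:=(2\Delta)^p\le d^{1/6}$, and let $\kappa=\lfloor d/Q\rfloor$. For large $d$ we have $p=\Theta(\log d)$ and $\kappa\ge3\sqrt d$. With $L$ the Laplacian of $H$, put
\[
W=\Big(I-\frac{L}{2\Delta}\Big)^{p},\qquad [b_{xy}]=\kappa QW+(d-\kappa Q)I .
\]
The matrix $QW$ is symmetric, with nonnegative integer entries and row sums $Q$. Its $xy$ entry is positive exactly when $\dist(x,y)\le p$. Hence $[b_{xy}]$ has row sums $d$ and at most $Q$ nonzero entries in each row, each of them at least $\kappa$.

Define $G$ on the pairs $(x,u)$, where $x$ is a vertex of $H$ and $u\in V$, by joining $(x,u)$ to $(y,u')$ when
\[
u+u'\in\{v_i:1\le i\le b_{xy}\}.
\]
This is a simple $d$-regular graph. Define $G'$ from $H'$ in the same way. Both have $n=2^a|H|=\Theta(dN)$ vertices, where $|H|$ is the number of vertices of $H$, and $n$ depends only on $d$ and $h$. Given $\gamma\in[1/n,1]$, we take $m=\lceil\gamma M\rceil$ and verify the three parts of Theorem~\ref{thm:main}.

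(a) By (i), for each $k\ge2$ every element of $V$ is a sum of exactly $k$ terms from $v_1,\dots,v_\kappa$, with repetitions allowed. So, for $k\ge2$, the vertices $(x,u)$ and $(y,u')$ are within distance $k$ in $G$ if and only if $x$ and $y$ are within distance $kp$ in $H$. In particular $G$ is connected, and
\[
n+2F_k(G)=4^a\big(|H|+2F_{kp}(H)\big)\qquad(k\ge2).
\]
The same holds for $G'$ and $H'$. Since four divides $p$, (\ref{modfour}) gives $F_k(G)=F_k(G')$ for $k\ge2$. For $k=1$ both numbers equal $nd/2$.

(b) The $r$-ball of $(x,u)$ is determined by the entries $b_{yz}$ with $y,z$ within distance $rp$ of $x$. These are determined by the $(r+1)p$-ball of $x$ in $H$. By (\ref{local}), $G$ and $G'$ are $r$-equivalent whenever $(r+1)p\le\rho-1$. When $h$ is large in terms of $d$, we have $\rho=\Theta(\log n)$, so this allows $r=\Omega(\log_dn)$.

(c) For each character $\chi$ of $V$, the functions $(x,u)\mapsto\varphi(x)\chi(u)$ form an invariant subspace of the adjacency matrix of $G$, on which it acts by the matrix with entries $\sum_{i\le b_{xy}}\chi(v_i)$. If $\chi$ is nontrivial, then by (ii) this symmetric matrix has absolute row sums at most $Qd^{2/3}\le d^{5/6}$. The corresponding Laplacian eigenvalues lie in $[d-d^{5/6},d+d^{5/6}]$. If $\chi$ is trivial, the Laplacian acts as $\kappa Q(I-W)$, with eigenvalues
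\begin{equation}
\kappa Q\left[1-\Big(1-\frac{\lambda_i(H)}{2\Delta}\Big)^{p}\right],\qquad\text{where }\ d-d^{1/6}\le\kappa Q\le d .
\label{eigs}
\end{equation}
By (\ref{gapH}), $\lambda_2(H)=\Omega(M/N)=\Omega(1)$. Since $p=\Theta(\log d)$, the power in (\ref{eigs}) lies in $[0,d^{-c_1}]$ for all $i\ge2$, with an absolute constant $c_1>0$. Therefore
\[
R(G)\ge\frac{(1-d^{-1/6})(1-d^{-c_1})}{1+d^{-1/6}}\ge1-d^{-c}
\]
for a sufficiently small absolute $c>0$ and all large $d$.

For $G'$, put $\xi=\lambda_2(H')/(2\Delta)\in(0,1]$. Since $\xi\le1-(1-\xi)^p\le p\xi$, the same description of the spectrum gives $d\xi/2\le\lambda_2(G')\le dp\xi$, and so $\xi/4\le R(G')\le p\xi$. Finally, $\xi=\Theta(m/N)$ by (\ref{gapH}), and $\gamma M\le m\le\gamma(M+n)$. Thus $R(G')$ is $\Omega(\gamma)$ and $O(\gamma\,d\log d)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion and conclusion}

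Theorems~\ref{thm:bound} and~\ref{thm:main} together determine, up to a factor depending on the degree, what neighborhood and distance statistics can guarantee in the worst case. A bounded-degree network that shares them with a good synchronizer has eigenratio at least of order $1/n$, and every order from $1/n$ to $1$ occurs. This guarantee already follows from the single number $s$. Knowing the rest of the distance distribution, and all neighborhoods up to radius $c\log_dn$, does not improve its order. Since $r$-equivalent regular networks have the same numbers of closed walks of each length up to $2r$, the two networks even share their first $2r$ Laplacian spectral moments, the type of data used for eigenvalue estimates in \cite{Preciado}.

The phenomenon is not tied to regularity. Taking the Cartesian products of $G$ and $G'$ with any fixed connected network preserves both $r$-equivalence and the equality of distance distributions, since distances in a product add. The second eigenvalue of a product is the smaller of those of its factors. Hence the degree distribution of any connected network, shifted by $d$, occurs in a statistically matched pair in which one eigenratio stays bounded away from zero and the other is $O(1/n)$.

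Some limitations should be noted. The degree $d_0$ given by the proof is very large and the exponent $c$ is small. We do not know whether cubic examples exist, or whether $G$ can be a Ramanujan graph. The distance distribution is matched for the network as a whole and not node by node, and we make no claim about betweenness. Moreover, the networks are specially constructed, so the result is compatible with correlations observed within particular random models.

In conclusion, the gap between statistical and spectral descriptions pointed out in \cite{ABJ} persists in sparse networks when the statistics are known exactly, to the largest possible order of radius, and together with the full distance distribution. Two networks can agree in all these respects while one is a nearly optimal synchronizer and the other is, up to a factor depending on the degree, as poor as its distances allow.

\end{document}
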